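\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\title{\large\bf EXACT TESTS OF THE ADIABATIC MSW AND THE VACUUM
OSCILLATION HYPOTHESES FOR AN ARBITRARY SOLAR CORE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests of the adiabatic MSW transitions of solar neutrinos are derived in
which the distribution of the electron density at the production points is
left arbitrary. For two bins of the recoil--electron spectrum, in a range
covering the $^8$B measurements, two inequalities are shown to be necessary
and sufficient: the effective production density cannot grow with the
energy, and the neutrino deficit, divided by that of a central source,
cannot decrease. They give the largest and the smallest upturn of the
spectrum compatible with an upper limit on the solar density. Necessary and
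sufficient conditions are found also for any number of derivatives of the
survival probability, and for the complete spectrum. For vacuum oscillations
of any number of neutrinos, a relation between the seasonal variation and
the spectrum is obtained which is exact in the eccentricity of the Earth
orbit. The use of these results for separating solar physics from neutrino
physics is discussed.
\end{abstract}

\section*{1. INTRODUCTION}

The parameters which govern the flavour conversion of solar neutrinos are
now measured precisely without the Sun: the first JUNO data give
$\sin^2\theta_{12}=0.3092\pm0.0087$ and
$\Delta m^2_{21}=(7.50\pm0.12)\times10^{-5}$ eV$^2$ \cite{JUNO}. For these
values the MSW transitions \cite{MSW} are adiabatic, and the $\nu_e$
survival probability should rise towards the low energy end of the $^8$B
spectrum. This ``upturn'' is still poorly measured \cite{SK,SNO}. If better
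data show that it differs from the prediction, one will have to decide
whether the neutrinos or the model of the solar core are responsible.

Krastev and Petcov \cite{KP} proposed to identify the conversion mechanism
through seasonal variations and ratios of spectra from which the total
$^8$B flux cancels. They calculated these observables for selected values
of the parameters, with the density profile and the production region of a
standard solar model. The subsequent work includes: i) harmonic analyses of
the seasonal variations \cite{FLM,MP}, and their correlation with the slope
of the spectrum at lowest order in the eccentricity \cite{MS}; ii) tests of
the large mixing angle solution with free neutrino fluxes \cite{BMW};
iii) an expansion of the survival probability in the width of the
production region \cite{HLS}; and iv) determinations of the solar density
from neutrino data \cite{BBF,Lopes,DG,ZB,SKcore}. The studies in iv) are
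the closest to ours. The most recent of them fit a binned or exponential
density profile \cite{DG}, a one--parameter family of production zones
\cite{ZB}, or changes of the size and the density of the core of standard
models \cite{SKcore}. Such fits show what a given family of models can do.
They cannot show that a spectrum is out of reach for all solar models.

In the present article we solve the latter problem for adiabatic
transitions. The production densities are allowed to have any distribution,
subject at most to an upper limit, and we determine exactly which spectra
result. The main result is statement II of Section 3.2, a necessary and
sufficient test which applies directly to two bins of a measured spectrum.
Statements I, III and IV treat the slope, the higher derivatives and the
complete spectrum. The idea of treating an astrophysical distribution as an
arbitrary positive measure is borrowed from the halo independent analyses
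of dark matter searches \cite{halo}. The mathematical tools, total
positivity \cite{Karlin} and moment theory \cite{KN}, are classical. To our
knowledge the conditions themselves are new. We begin with an exact form of
the seasonal test, which is needed to separate the MSW effect from vacuum
oscillations.

\section*{2. VACUUM OSCILLATIONS: AN EXACT RELATION BETWEEN THE SEASONAL
VARIATION AND THE SPECTRUM}

For any number of active and sterile neutrinos, the $\nu_e$ survival
probability in vacuum at a distance $R$ from the source is
\begin{equation}
P(E,R)=\Big|\sum_k|U_{ek}|^2\,e^{-im_k^2R/2E}\Big|^2 .
\label{vac}
\end{equation}
We shall use only the fact that it is a function of $E/R$. Let $\psi$ be
the angle of the Earth from the perihelion, as seen from the Sun. Then
\begin{equation}
R(\psi)=\frac{R_0(1-\epsilon^2)}{1+\epsilon\cos\psi},
\qquad \epsilon=0.0167 .
\end{equation}
By Kepler's second law $dt/R^2$ is proportional to $d\psi$. At constant
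exposure the $\nu_e$ events are therefore distributed as
$P(E,R(\psi))\,d\psi$, with no geometrical factor. We define a weighted
annual spectrum and a seasonal asymmetry,
\begin{equation}
P_s(E)=\frac1\pi\int_0^{2\pi}\sin^2\psi\;P\,d\psi,\qquad
A(E)=\frac1\pi\int_0^{2\pi}(\cos\psi+\epsilon\cos2\psi)\,P\,d\psi .
\label{PsA}
\end{equation}
If $P$ does not depend on $R$, then $P_s=P$ and $A=0$.

The probability (\ref{vac}) depends on $E$ and $\psi$ only through
$E(1+\epsilon\cos\psi)$, so that
\begin{equation}
(1+\epsilon\cos\psi)\,\frac{\partial P}{\partial\psi}
=-\epsilon\sin\psi\;E\frac{\partial P}{\partial E}.
\end{equation}
The weight in $A$ is the derivative of $\sin\psi\,(1+\epsilon\cos\psi)$.
An integration by parts over the orbit gives
\begin{equation}
S(E)\equiv\frac{A(E)}{\epsilon}-E\,\frac{dP_s}{dE}=0 .
\label{sum}
\end{equation}

At lowest order in $\epsilon$ this is the correlation found by Mikheyev and
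Smirnov \cite{MS}. With the weights (\ref{PsA}) it has no corrections. It
holds for all masses and mixings, including those for which the oscillation
phase changes by many radians during the year, where the expansions used in
\cite{KP,MP} do not apply.

\section*{3. ADIABATIC MSW TRANSITIONS: THE ALLOWED SPECTRA}

We write $\theta=\theta_{12}$, $c=\cos2\theta$, $s=\sin2\theta$, and assume
$0<\theta<\pi/4$. The daytime survival probability for a given component of
the solar flux has the standard form (see, e.g., \cite{HLS,ZB})
\begin{equation}
P(E)=a+b\int u(vE)\,d\mu(v),\qquad
u(y)=\frac{c-y}{\sqrt{1-2cy+y^2}},
\label{P}
\end{equation}
\begin{equation}
a=\tfrac12\cos^4\theta_{13}+\sin^4\theta_{13},\qquad
b=\tfrac12\,c\,\cos^4\theta_{13},\qquad
v=\frac{2\sqrt2\,G_FN_e\cos^2\theta_{13}}{\Delta m^2_{21}} .
\end{equation}
Here $u=\cos2\theta_m$, $\theta_m$ is the mixing angle in matter at the
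production point, $N_e$ is the electron density there, and $\mu$ is the
distribution of $v$ over the neutrinos produced. The exact statements below
refer to eq.\ (\ref{P}).\footnote{For $\theta_{13}=0$ this is the formula
used in \cite{KP}, with vanishing level crossing probability. In the
standard model of the Sun that probability is $10^{-9}-10^{-7}$ \cite{HLS}.
Eq.\ (\ref{P}) also neglects the matter effect on $\theta_{13}$, of order
$\sin^2\theta_{13}\,vE\,\Delta m^2_{21}/\Delta m^2_{31}$. This changes $P$
by about $10^{-3}$ at 10 MeV and the standard central density. With three
flavours the limit $v\to\infty$ is thus an idealization.}

The Sun enters eq.\ (\ref{P}) only through $\mu$. By a {\it model} we shall
mean any probability measure $\mu$ on $[0,v_c]$, where $v_c$ corresponds to
an upper limit $N_c$ on the density. The case $v_c=\infty$, with
$u(\infty)=-1$, means that no limit is imposed. A model concentrated at one
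value of $v$ will be called a {\it shell}. A spectrum which no model
produces is excluded for every adiabatic Sun with $N_e\le N_c$. A spectrum
which some model produces cannot be excluded without more information about
the Sun.

It is convenient to measure the deficit from the averaged vacuum value
$P_0=a+bc$:
\begin{equation}
d(E)=\frac{P_0-P(E)}{b}=\int\delta(vE)\,d\mu(v),\qquad
\delta(y)=c-u(y).
\label{d}
\end{equation}
The function $\delta$ increases strictly from 0 to $1+c$, with
$\delta'(y)=s^2(1-2cy+y^2)^{-3/2}$.

For numerical illustrations we take $\sin^2\theta=0.309$,
$\sin^2\theta_{13}=0.022$ and $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$.
Then $c=0.382$, $a=0.4787$, $b=0.1827$ and $P_0=0.5485$. The standard
central density, about $100\,N_A$ cm$^{-3}$, corresponds to
$v\simeq0.2$ MeV$^{-1}$. All numbers quoted follow by direct evaluation of
the formulae given.

\subsection*{3.1 The Slope of the Spectrum}

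Put $\varphi=2\theta_m$, so that $u=\cos\varphi$ and
$y=\sin(\varphi-2\theta)/\sin\varphi$. As $y$ goes from 0 to $\infty$,
$\varphi$ increases from $2\theta$ to $\pi$ and $u$ decreases from $c$ to
$-1$. We use $y$, $\varphi$ and $u$ interchangeably as arguments. The
logarithmic derivative of the deficit of a shell is
\begin{equation}
y\,\delta'(y)=h(u)=\frac{\sin^2\varphi\,\sin(\varphi-2\theta)}{s}
=\frac cs\,(1-u^2)^{3/2}-u\,(1-u^2).
\label{h}
\end{equation}
Hence for any model
\begin{equation}
c-d(E)=\int u\,d\mu,\qquad E\,d'(E)=\int h(u)\,d\mu .
\label{avg}
\end{equation}
We have to find the convex hull of the graph of $h$. Differentiating
(\ref{h}) with respect to $u$ one finds $h(c)=h(-1)=0$, $h'(c)=-1$,
$h'(-1)=2$, and
\begin{equation}
h''(u)=\frac{3\cos(2\varphi-2\theta)}{s\,\sin\varphi}.
\label{h2}
\end{equation}
Thus $h$ is strictly concave in the middle interval
$\theta+\pi/4<\varphi<\theta+3\pi/4$, and strictly convex in the two outer
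intervals.

Let $\ell_\varphi$ be the tangent to $h$ at $u=\cos\varphi$. Its values at
the two ends of the range of $u$ are
\begin{equation}
G_0=h+h'\,(c-u),\qquad G_\infty=h-h'\,(1+u),
\end{equation}
and they satisfy
\begin{equation}
\frac{dG_0}{d\varphi}=-\sin\varphi\,(c-u)\,h'',\qquad
\frac{dG_\infty}{d\varphi}=\sin\varphi\,(1+u)\,h'' .
\end{equation}
On the three intervals $G_0$ successively falls, rises and falls, going
from 0 to $2(1+c)$. It therefore changes sign exactly once, from negative
to positive, at a point $\varphi_L$ of the middle interval. Likewise
$G_\infty$ rises, falls and rises, going from $1+c$ to 0. It changes sign
exactly once, from positive to negative, at a point $\varphi_H$ of the
middle interval. Both functions are positive at the maximum of $h$, so
$\varphi_L<\varphi_H$. Three consequences follow.

i) For $\varphi_L<\varphi<\varphi_H$ the tangent $\ell_\varphi$ lies
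strictly above $h$ on the whole of $[-1,c]$, except at the point of
contact. In the middle interval this is strict concavity. In each outer
interval $\ell_\varphi-h$ is concave and is positive at both ends.

ii) The ratio $\sigma=h/(c-u)=d\ln\delta/d\ln y$ obeys
$d\sigma/du=G_0/(c-u)^2$. As a function of $\varphi$ it rises from 1 to a
maximum $\sigma_L$ at $\varphi_L$ and then falls to 0. It returns to the
value 1 at a single point $\varphi_*>\varphi_L$. Denoting the corresponding
value of $y$ by $y_*$, we obtain
\begin{equation}
\sigma(y)\ge\sigma(y_c)\qquad\mbox{for all }y\le y_c,
\quad\mbox{provided }y_c\ge y_* .
\label{sig}
\end{equation}
From (\ref{h}) one finds
$d\ln\sigma/d\varphi=2\cot\varphi-c/(\sin\varphi+s)$. The two angles are
thus the roots in $(2\theta,\pi)$ of
\begin{equation}
2\cos\varphi_L\,(\sin\varphi_L+s)=c\,\sin\varphi_L,\qquad
\frac{\sin^3\varphi_*}{s}+\frac{\cos^3\varphi_*}{c}=1 .
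\end{equation}

iii) The ratio $\kappa=h/(1+u)$ obeys $d\kappa/du=-G_\infty/(1+u)^2$, and
so has its maximum $\kappa_H$ at $\varphi_H$. Since
$d\kappa/d\varphi=(2/s)\sin(\varphi/2)\sin(3\varphi/2-2\theta)$, we get
\begin{equation}
\varphi_H=2\beta,\qquad y_H=\frac1{2\cos\beta},\qquad
\kappa_H=\frac{2\sin^3\beta}{\sin2\theta},\qquad
\beta=\frac{\pi+2\theta}{3}.
\end{equation}

For the parameters chosen, the three angles correspond to
\begin{equation}
y_L=0.290,\qquad y_*=0.567,\qquad y_H=3.84,
\end{equation}
and $\sigma_L=1.093$, $\kappa_H=2.109$. We now define
\begin{equation}
H(u)=\begin{cases}
\sigma_L\,(c-u), & \varphi\le\varphi_L,\\
h(u), & \varphi_L\le\varphi\le\varphi_H,\\
\kappa_H\,(1+u), & \varphi\ge\varphi_H .
\end{cases}
\end{equation}
The two straight pieces are the tangents at $\varphi_L$ and $\varphi_H$.
Hence $H$ is concave, and $H\ge h$ by ii) and iii).

\medskip
\noindent{\bf I.} {\it Let $y_*\le v_cE\le y_H$, or let $v_c=\infty$. Given
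values of $d(E)$ and $d'(E)$ are produced by some model if and only if
$0\le d\le\delta(v_cE)$ and
\begin{equation}
\sigma(v_cE)\;d\;\le\;E\,d'\;\le\;H(c-d).
\label{I}
\end{equation}
The upper bound holds for every $v_c$, and the lower bound whenever
$v_cE\ge y_*$.}
\medskip

Indeed, the upper bound follows from (\ref{avg}), $h\le H$ and Jensen's
inequality. The lower bound is the average of
$h=\sigma\delta\ge\sigma(v_cE)\,\delta$, which holds by (\ref{sig}).
Conversely, for any given $d$ the lower bound is attained by a mixture of
the shells $v=0$ and $v=v_c$. The upper bound is attained on the middle
piece of $H$ by one shell. On the first piece it is attained by a mixture
of $v=0$ and $v=y_L/E$. On the last piece, which is reached here only for
$v_c=\infty$, it is attained by a mixture of $v=y_H/E$ and $v=\infty$.
Mixing the two extremal models gives all intermediate slopes at the same
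$d$.

The middle piece of $H$ covers $0.303\le P\le0.496$. In this range no
distribution of sources gives a steeper spectrum than the shell which has
the same value of $P$.

One obtains also a bound on the flux independent double ratio of spectra
introduced in \cite{KP}. Let $\gamma$ be the maximum of $bh/(a+bu)$.
Averaging the inequalities $0\le bh\le\gamma\,(a+bu)$ over $\mu$ and
integrating over $\ln E$, we find for all models and all $\Delta m^2_{21}>0$
\begin{equation}
1\le\frac{P(E)}{P(E')}\le\Big(\frac{E'}{E}\Big)^{\gamma},
\qquad E<E' .
\label{ratio}
\end{equation}
The exponent cannot be lowered, since a shell at the maximum attains it for
$E'\to E$. Numerically $\gamma=0.3035$, the maximum being at
$\varphi\simeq120^\circ$.

\subsection*{3.2 Two Bins of the Measured Spectrum}

A detector measures averages of $P$, rather than its derivatives. The rate
in bin $j$ has the form $\Phi\,[B_j+C_j\int K_j(E)P(E)\,dE]$. Here $B_j$,
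$C_j$ and the response $K_j\ge0$, normalized to 1, are fixed by the
undistorted neutrino spectrum, the cross--sections and the detector. The
total $^8$B flux $\Phi$ is given by the neutral current measurement
\cite{SNO}. No solar model is therefore needed to measure
\begin{equation}
d_j=\int K_j(E)\,d(E)\,dE=\int\Delta_j(v)\,d\mu(v),\qquad
\Delta_j(v)=\int K_j(E)\,\delta(vE)\,dE .
\end{equation}
Each $\Delta_j$ increases strictly from 0 to $1+c$. We define the
{\it effective density} $\bar v_j$ and the {\it relative deficit} $q_j$ of
the bin by
\begin{equation}
\Delta_j(\bar v_j)=d_j,\qquad q_j=d_j/\Delta_j(v_c).
\end{equation}
We say that bin 1 is {\it softer} than bin 2 if
\begin{equation}
K_1(E)\,K_2(E')\ge K_1(E')\,K_2(E)\qquad\mbox{for all }E<E' .
\label{TP}
\end{equation}
It will be shown below that bins of recoil energy are ordered in this way.

\medskip
\noindent{\bf II.} {\it Let bin 1 be softer than bin 2, and let both
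responses vanish outside $[E_{\rm min},E_{\rm max}]$. Suppose that
\begin{equation}
y_L<\bar v_2E_{\rm min},\qquad \bar v_2E_{\rm max}<y_H,
\label{c1}
\end{equation}
\begin{equation}
v_cE_{\rm min}\ge y_* .
\label{c2}
\end{equation}
Then the pair $(d_1,d_2)$ is produced by some model if and only if
\begin{equation}
\bar v_1\ge\bar v_2\qquad\mbox{and}\qquad q_1\le q_2\le1 .
\label{II}
\end{equation}
The first inequality is necessary under (\ref{c1}) alone, for any $v_c$.
The others are necessary under (\ref{c2}) alone.}
\medskip

We shall need the simplest case of the variation diminishing property
\cite{Karlin}: if the sign of $f(E)$ is a non--increasing function of $E$,
then
\begin{equation}
\int K_2f\,dE=0\quad\Longrightarrow\quad\int K_1f\,dE\ge0 .
\label{VD}
\end{equation}
To see this, let $f_\pm$ be the positive and negative parts of $f$. The
product $f_+(E)f_-(E')$ vanishes unless $E<E'$. Multiplying (\ref{TP}) by
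it and integrating gives
\[
\Big(\int K_1f_+\Big)\Big(\int K_2f_-\Big)\ge
\Big(\int K_1f_-\Big)\Big(\int K_2f_+\Big).
\]
The two integrals containing $K_2$ are equal. If they are positive,
(\ref{VD}) follows. If they vanish, $K_2$ is concentrated on the set
$f=0$. The same argument with the indicator of this set in place of $f_+$
then gives $\int K_1f_-=0$, and (\ref{VD}) follows again.

Consider first $f(E)=d(E)-\delta(\bar v_2E)$, for which $\int K_2f=0$. Let
$E_0$ be a zero of $f$ in $[E_{\rm min},E_{\rm max}]$, and let $\varphi_0$
correspond to $y=\bar v_2E_0$. The mean of $u(vE_0)$ over $\mu$ is then
$\cos\varphi_0$. Since $\ell_{\varphi_0}$ is linear, eq.\ (\ref{avg}) gives
\begin{equation}
E_0f'(E_0)=-\int\big[\ell_{\varphi_0}(u)-h(u)\big]\,d\mu .
\end{equation}
By (\ref{c1}) we have $\varphi_L<\varphi_0<\varphi_H$. By property i) the
right--hand side is negative, unless $\mu$ is the shell $\bar v_2$, in which
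case $f\equiv0$. A function with negative derivative at each of its zeros
has at most one zero in an interval, and passes there from positive to
negative values. Thus (\ref{VD}) applies and gives
$d_1\ge\Delta_1(\bar v_2)$, i.e., $\bar v_1\ge\bar v_2$.

Consider next $q(E)=d(E)/\delta(v_cE)$, which lies between 0 and 1. By
(\ref{c2}) and the lower bound in (\ref{I}),
\begin{equation}
E\,q'(E)=\frac{E\,d'-\sigma(v_cE)\,d}{\delta(v_cE)}\ge0
\qquad\mbox{for }E\ge E_{\rm min}.
\end{equation}
The function $f(E)=\delta(v_cE)\,[q_2-q(E)]$ therefore has non--increasing
sign, and $\int K_2f=0$. Eq.\ (\ref{VD}) gives $d_1\le q_2\Delta_1(v_c)$,
i.e., $q_1\le q_2$. The inequality $q_2\le1$ follows from $q(E)\le1$.

Finally, suppose that (\ref{II}) holds. It is equivalent to
$\bar v_2\le v_c$ together with
\begin{equation}
\Delta_1(\bar v_2)\;\le\;d_1\;\le\;
d_2\,\frac{\Delta_1(v_c)}{\Delta_2(v_c)} .
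\label{band}
\end{equation}
The shell $\bar v_2$ produces $d_2$ and the left end of this interval. The
model with weight $q_2$ at $v=v_c$ and weight $1-q_2$ at $v=0$ produces
$d_2$ and the right end. Their mixtures produce every point in between.
This proves II. The argument covers also bins concentrated at two sharp
energies $E_1<E_2$, for which (\ref{VD}) is immediate.

It remains to verify (\ref{TP}). In $\nu-e^-$ scattering $P$ multiplies the
difference of the $\nu_e$ and $\nu_{\mu,\tau}$ cross--sections. At tree
level this difference is $(2G_F^2m_e\sin^2\theta_W/\pi)\,k(T,E)$, where $T$
is the recoil kinetic energy,
\begin{equation}
k(T,E)=2-\frac{m_eT}{E^2}\qquad\mbox{for }T\le\frac{2E^2}{2E+m_e},
\end{equation}
and $k=0$ otherwise. Let $T<T'$ and $E<E'$. If $k(T',E)\neq0$, all four
points are kinematically allowed and
\begin{equation}
k(T,E)\,k(T',E')-k(T,E')\,k(T',E)
=2m_e(T'-T)\Big(\frac1{E^2}-\frac1{E'^2}\Big)>0 .
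\label{minor}
\end{equation}
If $k(T',E)=0$, the left--hand side is non--negative trivially. A Gaussian
resolution function with variance $w=w_0+w_1T$, $w_0,w_1\ge0$, also has
non--negative $2\times2$ minors. Indeed, the mixed derivative of its
logarithm with respect to $T$ and the observed energy $T_o\ge0$ equals
$(w_0+w_1T_o)/w^2\ge0$. The sign of the minors is preserved by the
composition of two kernels, by the Cauchy--Binet formula \cite{Karlin}. It
is preserved also by non--negative factors depending on one variable, such
as the neutrino spectrum or an efficiency, and by integration over disjoint
bins of $T_o$. Thus the lower of two such bins is always the softer one.
For a more detailed detector description, (\ref{TP}) can be checked on the
response alone, without reference to the Sun.

Some comments on the scope of II are in order. For $E_{\rm min}=3$ MeV and
$E_{\rm max}=16$ MeV, condition (\ref{c1}) admits effective densities
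between about 50 and $120\,N_A$ cm$^{-3}$. The standard $^8$B value is about
$90\,N_A$ cm$^{-3}$ \cite{HLS}. Condition (\ref{c2}) holds for
$N_c\ge96\,N_A$ cm$^{-3}$. The inequality $\bar v_1\ge\bar v_2$ requires
neither $N_c$ nor $\Delta m^2_{21}$.

If a fraction $\eta_j$ of a response lies outside
$[E_{\rm min},E_{\rm max}]$, one applies II to the truncated and
renormalized responses, which still satisfy (\ref{TP}). Since
$0\le d(E)\le1+c$, the truncation changes $d_j$ by at most $(1+c)\eta_j$.

For $n$ ordered bins satisfying the conditions of II, the $\bar v_j$ must
be non--increasing and the $q_j$ non--decreasing. We do not claim that this
is sufficient for $n\ge3$. The exact allowed set is then the convex hull of
the curve $(\Delta_1(v),\dots,\Delta_n(v))$, $0\le v\le v_c$, for which we
have no closed form.

\subsection*{3.3 Higher Derivatives and the Complete Spectrum}

The local test I can be extended to all orders. By (\ref{h}), the operator
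$D=E\,d/dE$ acts on functions of $\varphi$ as
$s^{-1}\sin\varphi\,\sin(\varphi-2\theta)\,d/d\varphi$. Hence $D^ku$ is a
trigonometric polynomial in $\varphi$ of degree at most $2k+1$. Fix $E$ and
an order $n$, and put $N=2n+1$ and $x=\cot(\varphi/2)$. For $k\le n$ we can
write
\begin{equation}
D^ku=(1+x^2)^{-N}\sum_{i=0}^{2N}p_{ki}\,x^i ,
\end{equation}
with coefficients $p_{ki}$ depending only on $\theta$ and $n$. The map
$v\mapsto x$ takes $[0,v_c]$ one--to--one onto an interval $[x_c,x_0]$,
with $x_0=\cot\theta$ and $x_c\ge0$.

\medskip
\noindent{\bf III.} {\it Given values of $P,DP,\dots,D^nP$ at the energy
$E$ are produced by some model if and only if there exist real numbers
$m_0,\dots,m_{2N}$ such that
\begin{equation}
\sum_{i=0}^{N}\binom Ni m_{2i}=1,\qquad
D^k(P-a)=b\sum_{i=0}^{2N}p_{ki}\,m_i\quad(k=0,\dots,n),
\label{lin}
\end{equation}
and the two matrices
\begin{equation}
\big(m_{i+j}\big)_{i,j=0}^{N},\qquad
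\big((x_0+x_c)\,m_{i+j+1}-x_0x_c\,m_{i+j}-m_{i+j+2}\big)_{i,j=0}^{N-1}
\label{Hankel}
\end{equation}
are positive semidefinite.}
\medskip

We use the solution of the truncated Hausdorff moment problem \cite{KN}:
the numbers $m_0,\dots,m_{2N}$ are the moments of a positive measure $\rho$
on $[x_c,x_0]$ if and only if both matrices (\ref{Hankel}) are positive
semidefinite. Given a model, take $d\rho=(1+x^2)^{-N}d\mu$. Its moments
satisfy (\ref{lin}). Conversely, given $\rho$, put
$d\mu=(1+x^2)^Nd\rho$. The first equation in (\ref{lin}) normalizes $\mu$,
and the others show that it has the prescribed derivatives.

Let us turn to the complete spectrum, for models with no weight at $v=0$ or
$v=\infty$. From (\ref{d}) one has, for real $\omega$,
\begin{equation}
\int_0^\infty E^{i\omega}\,d'(E)\,dE=M(\omega)\int v^{-i\omega}\,d\mu(v),
\qquad M(\omega)=\int_0^\infty y^{i\omega}\,\delta'(y)\,dy .
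\label{Mel}
\end{equation}
The Legendre function ${\cal P}_z={\cal P}_{-1-z}$ has the representation
\cite{Erd}
\[
\int_0^\infty\frac{y^z\,dy}{\sqrt{1-2cy+y^2}}
=-\frac{\pi\,{\cal P}_z(-c)}{\sin\pi z},\qquad -1<{\rm Re}\,z<0 .
\]
We differentiate with respect to $c$. The resulting integral converges for
$-2<{\rm Re}\,z<1$, and continuation to $z=i\omega-1$ gives
\begin{equation}
M(\omega)=\frac{i\pi s^2\,{\cal P}'_{-i\omega}(-c)}{\sinh\pi\omega},
\qquad M(0)=1+c .
\label{M}
\end{equation}
This function has no real zeros. Suppose that ${\cal P}'_z(-c)=0$ for
$z=-i\omega\neq0$. Multiplying Legendre's equation by the complex conjugate
of ${\cal P}_z$ and integrating over $[-c,1]$ gives
\[
\int_{-c}^1(1-t^2)\,|{\cal P}_z'(t)|^2\,dt
=z(z+1)\int_{-c}^1|{\cal P}_z(t)|^2\,dt .
\]
This is impossible, since $z(z+1)=-\omega^2-i\omega$ is not real.

\medskip
\noindent{\bf IV.} {\it Let $d(E)$ be continuously differentiable, with
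$d(0)=0$ and $d'$ integrable. It is produced by a model on $0<v<\infty$ if
and only if
\begin{equation}
\chi(\omega)=\frac1{M(\omega)}\int_0^\infty E^{i\omega}\,d'(E)\,dE
\label{chi}
\end{equation}
is a positive definite function with $\chi(0)=1$. The function $\chi$ is
then the characteristic function of $-\ln v$. For such models and a given
$\theta_{13}$, the product $\Phi P(E)$ on any energy interval determines
$\theta$, $\Phi$ and $\mu$ uniquely.}
\medskip

Necessity follows from (\ref{Mel}). Conversely, $\chi$ is continuous, so by
Bochner's theorem it is the characteristic function of a probability
measure, which defines $\mu$. The derivative of the deficit generated by
$\mu$ has the same Mellin transform as $d'$. The two derivatives therefore
coincide, and both deficits vanish at $E=0$.

For the last assertion, note that the only singularities of $\delta(y)$ are
at $y=e^{\pm2i\theta}$, and that $\delta$ is bounded in every sector
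$|\arg y|\le\alpha<2\theta$. Hence $\Phi P(E)$ is analytic in these sectors
and is fixed by its values on an interval. The ratio of its limits at $E=0$
and $E=\infty$ is $(a+bc)/(a-b)$, which increases strictly with $c$. This
ratio determines $\theta$, either limit then determines $\Phi$, and
(\ref{chi}) determines $\mu$.

It was stressed in \cite{ZB} that the spectrum does not give the radial
density profile. Statement IV identifies what it does give, namely the full
distribution of $N_e/\Delta m^2_{21}$ over the sources. The inversion is,
however, very unstable. Rotating the contour in (\ref{Mel}) shows that
$M(\omega)=O(e^{-\alpha|\omega|})$ for every $\alpha<2\theta$. For
realistic data one should use the inequalities (\ref{II}), which require no
inversion.

\section*{4. DISTINGUISHING BETWEEN A NONSTANDARD SUN AND NONSTANDARD
NEUTRINO PHYSICS}

The strength of the test II is illustrated in Table 1. It gives the exact
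range (\ref{band}) of the survival probability at three lower energies when
$P(10\mbox{ MeV})=0.330$. This input is illustrative. It is close to the
measured values, whose errors are at present about 0.02 (see Table I of
\cite{DG}), and we have made no fit to the data.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
 & $v_c$ [MeV$^{-1}$] & 3 MeV & 5 MeV & 7 MeV\\
\hline
Largest $P$, any $N_c$ below & & 0.455 & 0.398 & 0.360\\
Smallest $P$, $N_c\simeq100$ & 0.2 & 0.442 & 0.385 & 0.352\\
Smallest $P$, $N_c\simeq150$ & 0.3 & 0.405 & 0.358 & 0.340\\
Smallest $P$, $N_c\simeq200$ & 0.4 & 0.380 & 0.346 & 0.336\\
Smallest $P$, no limit on $N_e$ & $\infty$ & 0.330 & 0.330 & 0.330\\
\hline
\end{tabular}
\caption{The range of $P(E)$ over all models with $P(10\mbox{ MeV})=0.330$.
The limit $N_c$ is in units of $N_A$ cm$^{-3}$. The first row is the shell
with $v=0.168$ MeV$^{-1}$. Each of the other rows is a mixture of $v=0$ and
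$v=v_c$.}
\end{table}

If the only information about the core is that its density does not exceed
the standard central value, the probability at 10 MeV fixes those at 3 and
5 MeV to within $\pm0.007$. An upturn larger than that in the first row
cannot be produced by any adiabatic model, whatever the densities and
wherever the sources. A small upturn can be produced, but only at a
definite cost. For instance, $P(5\mbox{ MeV})<0.358$ would require that
some $^8$B neutrinos be born at a density above $150\,N_A$ cm$^{-3}$.

Krastev and Petcov \cite{KP} expected that the shape of the spectrum would
probably not suffice to tell the large mixing angle solution from an energy
independent reduction of the flux. Statements I and II show precisely when
it can. Without a limit on the density, a flat spectrum is allowed at any
level between $a-b$ and $P_0$. With a limit, every measured deficit implies
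the minimal upturn given by the right--hand side of (\ref{band}).

The seasonal data separate this upturn from one caused by vacuum
oscillations. For the daytime MSW signal one has $A=0$ and $P_s=P$. The
observable $S$ of eq.\ (\ref{sum}) then equals $-E\,dP/dE$, and for
$v_cE\ge y_*$ statement I gives
\begin{equation}
\sigma(v_cE)\,(P_0-P)\;\le\;S\;\le\;b\,H\Big(\frac{P-a}{b}\Big).
\label{S}
\end{equation}
For $P(10\mbox{ MeV})=0.330$ and $v_c=0.2$ MeV$^{-1}$ this reads
$0.046\le S\le0.065$ at 10 MeV. For vacuum oscillations of any number of
neutrinos $S$ is exactly zero. A vacuum oscillation scheme which imitated
such an MSW spectrum would necessarily have $A/P_s\le-2.3\times10^{-3}$.
The effect is small, and its observation would require at least of the
order of $10^6$ events, but no choice of masses and mixings removes it.

Nonadiabatic transitions with a probability which grows with the energy,
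such as the small mixing angle solution studied in \cite{KP}, give $A=0$
and $S<0$. They thus differ from both of the preceding cases. We have not
characterized the nonadiabatic spectra for general density profiles. A
violation of (\ref{II}) excludes the adiabatic formula (\ref{P}), while
agreement with (\ref{II}) does not by itself prove adiabaticity.

To conclude, the adiabatic MSW mechanism can be tested without any model of
the solar core. For two bins of the $^8$B spectrum the inequalities
(\ref{II}) are the strongest test which uses no more than an upper limit on
the solar density. If future data violate them, no redistribution of the
matter or of the neutrino sources which respects that limit and keeps the
propagation adiabatic can restore the agreement.

\begin{thebibliography}{99}
\bibitem{JUNO} A. Abusleme et al. (JUNO), arXiv:2511.14593.
\bibitem{MSW} L. Wolfenstein, Phys. Rev. D17 (1978) 2369; S.P. Mikheyev
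and A.Yu. Smirnov, Sov. J. Nucl. Phys. 42 (1985) 913.
\bibitem{SK} K. Abe et al. (Super--Kamiokande), Phys. Rev. D109 (2024)
092001.
\bibitem{SNO} B. Aharmim et al. (SNO), Phys. Rev. C88 (2013) 025501.
\bibitem{KP} P.I. Krastev and S.T. Petcov, hep-ph/9408234, Nucl. Phys.
B449 (1995) 605.
\bibitem{FLM} G.L. Fogli, E. Lisi and D. Montanino, hep-ph/9706228.
\bibitem{MP} M. Maris and S.T. Petcov, hep-ph/9903303.
\bibitem{MS} S.P. Mikheyev and A.Yu. Smirnov, hep-ph/9708403.
\bibitem{BMW} V. Barger, D. Marfatia and K. Whisnant, hep-ph/0501247.
\bibitem{HLS} P.C. de Holanda, W. Liao and A.Yu. Smirnov, hep-ph/0404042.
\bibitem{BBF} A.B. Balantekin, J.F. Beacom and J.M. Fetter, Phys. Lett.
B427 (1998) 317.
\bibitem{Lopes} I. Lopes and S. Turck-Chi\`eze, arXiv:1302.2791; I. Lopes,
Phys. Rev. D88 (2013) 045006; C. Laber-Smith et al., Phys. Rev. D110 (2024)
043011.
\bibitem{DG} P.B. Denton and C. Gourley, arXiv:2502.17546.
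\bibitem{ZB} M.A. Zaidel and J.F. Beacom, arXiv:2504.10583.
\bibitem{SKcore} Y. Jiang et al. (Super--Kamiokande), arXiv:2611.17651.
\bibitem{halo} P.J. Fox, J. Liu and N. Weiner, Phys. Rev. D83 (2011)
103514; G.B. Gelmini, J.-H. Huh and S.J. Witte, JCAP 12 (2017) 039.
\bibitem{Karlin} S. Karlin, {\it Total Positivity}, Vol. I (Stanford
University Press, 1968).
\bibitem{KN} M.G. Krein and A.A. Nudelman, {\it The Markov Moment Problem
and Extremal Problems} (American Mathematical Society, 1977), Ch. III;
K. Schm\"udgen, {\it The Moment Problem} (Springer, 2017), Ch. 10.
\bibitem{Erd} A. Erd\'elyi et al., {\it Higher Transcendental Functions},
Vol. I (McGraw--Hill, 1953), Ch. III.
\end{thebibliography}

\end{document}
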